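# Coloring High-Dimensional Random Geometric Graphs: Sharp Asymptotics and a Transition at Dimension $\log^2 n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The graph $\mathsf{RGG}(n,d,p)$ has $n$ independent uniform points of $\mathbb S^{d-1}$ as its vertices. Two of them are joined when their inner product passes the threshold that gives edge density $p$. We determine its chromatic number up to a factor $1+o(1)$ in the following regimes. In growing dimension this was previously available only for $d\gg np$.

1) *All Densities:* If $np\to\infty$, $p$ is bounded away from $1$ and $d\ge\log^{10}n$, the Bollobás–Łuczak formula for $\mathsf G(n,p)$ holds for $\mathsf{RGG}(n,d,p)$.

2) *The Transition:* For fixed $p$ the formula holds when $d\gg\log^2n$ and fails when $d=\Theta(\log^2n)$. We compute the exact constant throughout this window.

3) *Below the Transition:* We give explicit asymptotics for every $d\to\infty$ when $p\ge1/2$, and for every $d\gg\log n$ when $p<1/2$. The cases $p<1/2$, $p=1/2$ and $p>1/2$ have different orders of magnitude.

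## 1 Introduction

In a random geometric graph each vertex carries a hidden vector, and edges record which vectors are close. We study the standard high-dimensional version of the model.

**Definition 1 (Spherical Random Geometric Graph).** Let $V_1,\dots,V_n$ be independent with the uniform law $\mu$ on $\mathbb S^{d-1}$. Define $\tau$ by $\mathbb P[\langle V_1,V_2\rangle\ge\tau]=p$. The graph $\mathsf{RGG}(n,d,p)$ on $[n]$ has as its edges the pairs $ij$ with $\langle V_i,V_j\rangle\ge\tau$.

The chromatic number $\chi$ is understood at both ends of the range of dimensions. For the Euclidean model in fixed dimension it was determined by McDiarmid and Müller [MM11], following work of McDiarmid and of Penrose [Pen03]. In very large dimension the graph converges in total variation to $\mathsf G(n,p)$ [DGLU11, BDER16]. There, the theorems of Bollobás [Bol88] and Łuczak [Łuc91] give, with high probability,
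$$\chi(\mathsf G(n,p))=(1+o(1))\,\frac{n\log\frac1{1-p}}{2\log(np)}\tag{1}$$
whenever $np\to\infty$ and $p$ is bounded away from $1$.

Between these ends, the best result we know of comes from sandwiching the geometric graph between two Erdős–Rényi graphs [LMSY22, BB24]. This transfers (1) when $d\gg\max(np\log^4n,\log^5n)$, so at constant density it needs $d\gg n$. In contrast, Devroye, György, Lugosi and Udina [DGLU11] showed in 2011 that at constant density the clique number is close to its Erdős–Rényi value once $d\gg\log^3n$. We address the corresponding problem for coloring:

> *What is the chromatic number of $\mathsf{RGG}(n,d,p)$ when the dimension grows, and at which dimension does the geometry begin to affect it?*

### 1.1 Our Angle

Every graph satisfies $\chi\ge n/\alpha$, where $\alpha$ is the independence number. We show that this bound is asymptotically attained, and we compute $\alpha$.

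To construct a coloring, we couple the latent vectors with a sample in which one independent set has been planted. The two samples differ in far fewer positions than the size of that set. Once the planted set is removed, the remaining vectors are again exactly independent and uniform, so the step can be repeated. The geometric work is then to

> *design a random independent set of nearly maximum size, none of whose subsets is too unlikely to appear among $n$ uniform vectors.*

### 1.2 All Densities

**Theorem 1.1.** *Fix $p_0<1$. Suppose that $p\le p_0$, $np\to\infty$ and $d\ge\log^{10}n$. Then with high probability $G\sim\mathsf{RGG}(n,d,p)$ satisfies*
$$\chi(G)=(1+o(1))\frac{n}{\alpha(G)}=(1+o(1))\,\frac{n\log\frac1{1-p}}{2\log(np)}.$$

We have not tried to optimize the exponent $10$. For fixed $p$, the next theorem gives the optimal exponent.

### 1.3 Constant Density

Fix $p\in(0,1)$. Let $\Phi$ be the standard Gaussian distribution function and let $t=\Phi^{-1}(1-p)$. Define
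$$I(h)=\sup_{s\ge0}\Big\{-\frac{s^2}2-\log\Phi(h-s)\Big\},\qquad J_c(a)=\frac{ca-\log(1+ca)}{c^2},$$
with $J_0(a)=a^2/2$, and $J_c(a)=\infty$ if $ca\le-1$. Set
$$\Psi(c)=\inf_{a\le0}\{I(t-a)+J_c(a)\}.$$

**Theorem 1.2.** *Fix $p\in(0,1)$. Suppose that $d\to\infty$ and $(\log n)/\sqrt d\to x\in[0,\infty]$. In each of the following cases, with high probability $G\sim\mathsf{RGG}(n,d,p)$ satisfies*
$$\alpha(G)=(1+o(1))\,k_*\qquad\text{and}\qquad\chi(G)=(1+o(1))\,\frac n{k_*}.$$

*(a) If $x<\infty$, then $k_*=\dfrac{2\log n}{\Psi(c)}$, where $c$ is the unique solution of $c\Psi(c)=2x$.*

*(b) If $x=\infty$, $p<1/2$ and $d\gg\log n$, then $k_*=\dfrac{2\log n}{I(t)}$.*

*(c) If $x=\infty$ and $p=1/2$, then $k_*=\min\Big\{d,\ \dfrac{4\log n}{\log((\log^2n)/d)}\Big\}$.*

*(d) If $x=\infty$ and $p>1/2$, then $k_*=\dfrac{\sqrt d}{|t|}$.*

We will see that $\Psi(0)=\log\frac1{1-p}$ and that $\Psi(c)>\Psi(0)$ for $c>0$. This gives the following.

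**Corollary 1.3.** *For fixed $p$, formula (1) holds for $\mathsf{RGG}(n,d,p)$ when $d\gg\log^2n$. When $d=\Theta(\log^2n)$, the chromatic number exceeds (1) by a factor bounded away from $1$.*

**Remark 1.** Up to passing to subsequences, the only case of fixed $p$ and growing $d$ that Theorem 1.2 leaves out is $p<1/2$ with $d=O(\log n)$. We do not resolve that case; see Section 7.

### 1.4 An Interpretation of $d=\Theta(\log^2n)$

Suppose that $k$ unit vectors have average inner product $a/\sqrt d$, and let $c=k/\sqrt d$. Their Gram matrix then has Rayleigh quotient about $1+ca$ at the all-ones vector. The term $J_c(a)$ is the cost per pair of moving this quotient away from $1$. It blows up at the boundary of positive semidefiniteness. The term $I(t-a)$ is the cost per pair of keeping the fluctuations around the average below the threshold.

For small $c$, an independent set prefers a strictly negative $a$. Once $k\asymp\log n$ reaches $\sqrt d$, positive semidefiniteness pushes $a$ towards $0$. The value $a=0$ has finite cost if $t>0$, is borderline if $t=0$, and is impossible if $t<0$. These are the cases (b), (c) and (d).

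### 1.5 Challenges and Comparison to Prior Work

Bollobás's proof uses the fact that $m$ vertices of a dense Erdős–Rényi graph fail to contain a large independent set with probability at most $\exp(-m^{1+\Omega(1)})$. This is false in polylogarithmic dimension. With probability $e^{-O(md)}$, all $m$ vectors fall in a small cap and form a clique. Sandwiching cannot reach this range either, since such a sandwich does not exist when $d$ is much smaller than $np$ [BB24].

Our covering step belongs to the same family of arguments as Matula's expose-and-merge [Mat87] and Frieze's combination of second moments with vertex concentration [Fri90], both used in [Łuc91]. Comparing a planted model with a null model is also a standard device [ACO08]. We carry out the comparison with Marton's transportation inequality [Mar86].

For Theorem 1.1 the color classes can have far more than $d$ vertices, so their Gram matrices have no density. We rely instead on the idea of Liu, Mohanty, Schramm and Yang [LMSY22] of controlling cap intersections by transport. Lemma 5.1 is a version of their estimate.

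The probability that $k$ vectors are independent when $d\asymp k^2$ is central to the Ramsey bounds of Ma, Shen and Xie [MSX25] and to the Gaussian refinements [HMS25, LN26]. Those works bound it by expansions for small $k/\sqrt d$. We need the exact rate for every value of $k/\sqrt d$, together with bounds for all subsets of an independent set.

### 1.6 Organization

Section 2 lists the standard facts we use, and Section 3 outlines the proofs. Section 4 contains the covering argument. Theorem 1.1 is proved in Section 5 and Theorem 1.2 in Section 6. Section 7 gives open problems.

## 2 Preliminaries

**Notation.** Logarithms are natural. We write $u\gg v$ if $u/v\to\infty$, and *w.h.p.* for "with probability $1-o(1)$". Throughout, $n$ is sufficiently large. Constants may depend on $p_0$ in Section 5 and on $p$ in Section 6. The symbol $D$ denotes relative entropy and $\|\cdot\|$ the operator norm.

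Let $\mathrm{cap}(y)=\{x:\langle x,y\rangle\ge\tau\}$, and let $\mu_L$ be $\mu$ conditioned on $L$. A tuple of unit vectors is *edge-free* if all its pairwise inner products are less than $\tau$. We write $P_k$ for the probability that $(V_1,\dots,V_k)$ is edge-free.

**Couplings.**

**Fact 2.1** ([Mar86, Led01]). *Any law $\rho$ on $(\mathbb S^{d-1})^m$ can be coupled with $\mu^m$ so that the expected number of differing coordinates is at most $\sqrt{mD(\rho\|\mu^m)/2}$.*

Let $A^r$ denote the closed Euclidean $r$-neighborhood of $A$.

**Fact 2.2** ([Str65]). *If $\rho(A)\le\mu(A^r)+\beta$ for all closed $A\subseteq\mathbb S^{d-1}$, then $x\sim\rho$ and $x'\sim\mu$ can be coupled so that $\mathbb P[|x-x'|>r]\le\beta$.*

**The Sphere.** Let $X$ be one coordinate of a uniform unit vector.

**Fact 2.3.** *There is an absolute constant $C$ with the following properties.*

1. *Let $\Lambda\ge1$ and $r=C\sqrt{\Lambda/d}$. Then $\mathbb P[|X|>r]\le e^{-\Lambda}$. Moreover, $\mu(A)\ge e^{-\Lambda}$ implies $\mu(A^r)\ge1-e^{-\Lambda}$.*
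2. *If $p\ge1/n$, $d\gg\log n$ and $h\sqrt{d\log n}\le1/C$, then $\mathbb P[|X-\tau|\le h]\le Cph\sqrt{d\log n}$.*

Part 1 is Lévy's concentration inequality [Led01]. Part 2 follows from [BB24, Lemma 2.1(D)] for $p\le1/2$. For $p>1/2$ it holds because $X$ has density $O(\sqrt d)$.

**Gram Matrices.** Let $k<d$ and $N=\binom k2$. Write the Gram matrix of $V_1,\dots,V_k$ as $\mathrm{Id}+W/\sqrt d$, and let $w\in\mathbb R^N$ list the entries of $W$ above the diagonal. By [Mui82, Theorem 5.1.3], $w$ has density
$$f_k(w)=A_k\det(\mathrm{Id}+W/\sqrt d)^{(d-k-1)/2},\qquad A_k=(\pi d)^{-N/2}\prod_{i=1}^{k-1}\frac{\Gamma(d/2)}{\Gamma((d-i)/2)},$$
on the set where the matrix is positive definite. The determinant is at most $1$. Since $\sqrt{y-1/2}\le\Gamma(y+1/2)/\Gamma(y)\le\sqrt y$,
$$\Big(\frac{1-k/d}{2\pi}\Big)^{N/2}\le A_k\le(2\pi)^{-N/2}.\tag{2}$$
For an orthogonally invariant law on $k$-tuples, the density with respect to $\mu^k$ is its density of $w$ divided by $f_k(w)$.

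**Log-Concavity and Random Matrices.**

**Fact 2.4.**

1. *Marginals of log-concave functions are log-concave* [Pré73].
2. *Let $y$ have density proportional to $e^{-U}$ on a convex subset of a Euclidean space, with $\nabla^2U\succeq\frac12\mathrm{Id}$. Then $\langle v,y-\mathbb Ey\rangle$ is subgaussian with variance proxy $2|v|^2$* [Led01].
3. *Let $Y$ be a random symmetric $k\times k$ matrix such that $u^\top Yu$ is centered and $O(1)$-subgaussian for all unit vectors $u$. Then $\|Y\|=O(\sqrt k)$ with probability at least $0.9$* (the net argument of [Ver18, Section 4.4]).

**The Rate Function.** Put $J_\infty(a)=0$ for $a\ge0$ and $J_\infty(a)=\infty$ for $a<0$, so that $\Psi(\infty)=I(t)$. The function $I$ is nonincreasing and $J_c\ge J_c(0)=0$. Hence allowing $a>0$ in the definition of $\Psi$ does not change it.

**Lemma 2.5.**

1. *$I(h)$ is finite exactly when $h>0$. In that case, for every $\epsilon>0$ there is a mean-zero density $\varpi$ with $D(\varpi\|\mathcal N(0,1))\le I(h)+\epsilon$. It can be chosen with support a compact interval in $(-\infty,h)$, on which $\log\varpi$ is bounded.*
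2. *The infimum defining $\Psi$ is attained. The function $\Psi$ is nondecreasing on $[0,\infty]$ and continuous as a map $[0,\infty)\to(0,\infty]$. For $c>0$ we have $\Psi(c)>\Psi(0)=\log\frac1{1-p}$.*

The proof is in Appendix A. Part 2 shows that $c\Psi(c)=2x$ has a unique solution for each finite $x\ge0$.

## 3 Overview of Main Ideas

**Covering.** Plant an edge-free $k$-tuple among $m$ uniform vectors. Two independent choices of its location overlap in $k^2/m$ vertices on average. If the planted law has relative entropy $o(k^2/m)$, then Fact 2.1 couples it with the uniform law at a cost of $o(k)$ vectors. Each color class therefore loses only a vanishing fraction of its size.

**All Densities.** Here we plant uniform vectors conditioned on being edge-free. Given the others, each of these vectors is uniform on a set which typically has measure $n^{-O(1)}$. A random cap covers almost exactly a $p$ fraction of any such set. So imposing the constraints of one new vertex has almost the same cost as in $\mathsf G(n,p)$, and this is enough to bound the relative entropy.

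**Constant Density.** Here we plant a tuple whose inner products are drawn independently, so all its marginal densities are explicit. The harder direction is to show that no other kind of tuple is more likely. The obstacle is that large positive eigenvalues of the Gram matrix are much cheaper than a Gaussian approximation predicts. We use log-concavity twice to rule them out: first to make all row sums equal, and then to restrict to matrices of small norm.

## 4 Covering by Planted Independent Sets

A *planting law* is an exchangeable law $\nu$ on edge-free $k$-tuples that has a bounded density with respect to $\mu^k$. Let $g_j$ be the density of its first $j$ coordinates, and put $Q_j=\int g_j^2\,d\mu^j$ and $Q_0=1$.

For $m\ge k$, let $U$ be the size of the intersection of two independent uniform $k$-subsets of $[m]$, and let $\theta=k^2/m$. Then
$$\mathbb P[U=j]\le\mathbb E\binom Uj\le\frac{\theta^j}{j!}.\tag{3}$$

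**Proposition 4.1.** *Let $\eta\in(0,1)$ and $k\le\eta n$. Suppose that $\log\mathbb E\,Q_U\le\eta^2\theta$ for every integer $m\in[\eta n,n]$. Then $\mathsf{RGG}(n,d,p)$ has at most $n/k$ independent sets that together miss at most $2\eta n$ vertices in expectation.*

*Proof.* Define $\rho_m$ as follows. Choose a uniform $k$-set $S\subseteq[m]$, place a sample of $\nu$ on $S$, and place independent uniform vectors elsewhere. Its density is $L=\mathbb E_S\,g_k(x_S)$. Since $\int g_k(x_S)g_k(x_{S'})\,d\mu^m=Q_{|S\cap S'|}$, Jensen's inequality gives
$$D(\rho_m\|\mu^m)\le\log\int L^2d\mu^m=\log\mathbb E\,Q_U\le\eta^2k^2/m.$$
By Fact 2.1, $\rho_m$ and $\mu^m$ can be coupled to differ in at most $\eta k$ coordinates on average.

Let $F_r$ be the largest number of vertices covered by $r$ independent sets. Changing one vector changes $F_r$ by at most $1$. Under $\rho_m$ we may take $S$ as one of the sets. Therefore, for $m\in[\eta n,n]$ and $r\ge1$,
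$$\mathbb E_{\mu^m}F_r\ \ge\ \mathbb E_{\rho_m}F_r-\eta k\ \ge\ (1-\eta)k+\mathbb E_{\mu^{m-k}}F_{r-1}.$$
Take the least $r$ with $n-rk<\eta n$. Then $rk\le n$, and iterating gives $\mathbb E_{\mu^n}F_r\ge(1-\eta)rk\ge(1-2\eta)n$. ∎

**Corollary 4.2.** *Fix $\epsilon\in(0,1)$ and let $k=O(\log n)$. Suppose that some planting law satisfies $g_j\le n^{(1-\epsilon)(j-1)}$ for $1\le j\le k$. Then w.h.p. $\chi\le(1+o(1))n/k$, and hence $\alpha\ge(1-o(1))k$.*

*Proof.* Let $\eta=n^{-\epsilon/4}$ and $m\ge\eta n$. Put $\zeta=\theta n^{1-\epsilon}\le k^2n^{-3\epsilon/4}$. Using $Q_j\le\sup g_j$ and (3),
$$\mathbb E\,Q_U\le1+\theta\sum_{j\ge2}\zeta^{j-1}\le1+\eta^2\theta.$$
By Proposition 4.1 and Markov's inequality, w.h.p. some $\lfloor n/k\rfloor$ independent sets miss at most $n^{1-\epsilon/8}$ vertices. Give each missed vertex its own color. ∎

## 5 All Densities

In this section we assume the hypotheses of Theorem 1.1 and write
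$$\lambda=\log\tfrac1{1-p},\qquad\Delta=np,\qquad\ell=\log\Delta.$$
Note that $p\le\lambda=O(p)$.

### 5.1 Caps and Arbitrary Sets

**Lemma 5.1.** *Let $2\log n\le\Lambda\le\log^3n$ and $\mu(L)\ge e^{-\Lambda}$. Put $\xi=C'\Lambda\log^{-9/2}n$ for a large absolute constant $C'$. Then $|\mu_L(\mathrm{cap}(y))-p|\le\xi p$ for all $y$ outside a set of measure at most $2e^{-\Lambda}$.*

*Proof.* Let $r=C\sqrt{2\Lambda/d}$. If $\mu_L(A)\ge e^{-\Lambda}$, then $\mu(A)\ge e^{-2\Lambda}$, so $\mu(A^r)\ge1-e^{-2\Lambda}$ by Fact 2.3. Thus $\mu_L(A)\le\mu(A^r)+e^{-\Lambda}$ for every closed $A$. By Fact 2.2, we can couple $x\sim\mu_L$ and $x'\sim\mu$ so that $|x-x'|\le r$ except with probability $e^{-\Lambda}$.

Let $B$ be any set with $\mu(B)\ge e^{-\Lambda}$, and draw $y\sim\mu_B$ independently of $(x,x')$. Then $|\langle x-x',y\rangle|\le r^2$ except with probability $e^{-\Lambda}+e^{-2\Lambda}/\mu(B)\le2e^{-\Lambda}$. Also, $\langle x',y\rangle$ has exactly the law of $X$. By Fact 2.3,
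$$\big|\mathbb E_{y\sim\mu_B}\,\mu_L(\mathrm{cap}(y))-p\big|\le Cpr^2\sqrt{d\log n}+2e^{-\Lambda}\le\xi p.$$
So neither $\{y:\mu_L(\mathrm{cap}(y))>(1+\xi)p\}$ nor $\{y:\mu_L(\mathrm{cap}(y))<(1-\xi)p\}$ can have measure $e^{-\Lambda}$ or more. ∎

### 5.2 Adding One Vertex

For a graph $H$, let $P(H)$ be the probability that independent uniform vectors satisfy $\langle x_i,x_j\rangle<\tau$ for all $ij\in E(H)$.

**Lemma 5.2.** *There is $\delta=O(\log^{-5/2}n)$ such that the following holds. If $H$ has at most $8\lambda^{-1}\log n$ vertices and $v$ is a vertex of degree $s$, then*
$$e^{-\lambda s-\delta}\le\frac{P(H)}{P(H-v)}\le e^{-\lambda s+\delta}.$$

*Proof.* We use induction on the number of vertices. The case of one vertex is trivial. Sample $(x_i)_{i\ne v}$ conditioned on the constraints of $H-v$, and let $y\sim\mu$ be independent. Label the neighbors of $v$ by $1,\dots,s$. Let $E_i$ be the event that none of $x_1,\dots,x_i$ lies in $\mathrm{cap}(y)$. The ratio we need is $\mathbb P[E_s]$.

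Given the other vectors, $x_i$ is uniform on the set $L_i$ allowed by its constraints in $H-v$. By the induction hypothesis,
$$\mathbb P[\mu(L_i)<n^{-30}]\le n^{-30}\,\frac{P(H-v-i)}{P(H-v)}\le2n^{-22}.$$
Apply Lemma 5.1 with $\Lambda=30\log n$, so that $\xi=O(\log^{-7/2}n)$. It shows that $q_i:=\mu_{L_i}(\mathrm{cap}(y))$ is within $\xi p$ of $p$, except with probability $n^{-20}$.

The event $E_{i-1}$ does not involve $x_i$, so $\mathbb P[E_i]=\mathbb E[\mathbf 1_{E_{i-1}}(1-q_i)]$. Hence
$$(1-p-\xi p)\,\mathbb P[E_{i-1}]-n^{-20}\le\mathbb P[E_i]\le(1-p+\xi p)\,\mathbb P[E_{i-1}]+n^{-20}.$$
Iterating gives $\mathbb P[E_s]=e^{-\lambda s+O(\xi ps)}+O(sn^{-20})$. We have $ps\le8\log n$, $s\le n^2$ and $e^{-\lambda s}\ge n^{-8}$, so the claim follows. The induction hypothesis was used only through $e^\delta\le2$, so the constant in $\delta$ does not grow. ∎

### 5.3 Coloring Small Sets

**Lemma 5.3.** *Let $\sigma=\ell^{-1.1}$. W.h.p. every set of at most $\sigma n$ vertices can be colored with $O(\sigma\Delta)$ colors.*

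*Proof.* Let $T=\lceil\log n\rceil$. Call a tuple of vectors *typical* if, for all $s\le T$, the caps of any $s$ of its members intersect in measure at most $(2p)^s$.

We first check that $(V_1,\dots,V_n)$ is typical w.h.p. This is trivial for $p\ge1/2$. Otherwise, suppose that $s-1$ caps meet in a set of measure at most $(2p)^{s-1}$. Enlarge that set to have exactly this measure, and apply Lemma 5.1 with $\Lambda=3\log^2n$. The next cap violates the bound with probability at most $2e^{-\Lambda}$. A union bound over at most $n^T$ sets of indices proves the claim.

Let $u=\lceil2e^2\sigma\Delta\rceil$ and $s=\min(u,T)$, so that $s\ge\ell$. Suppose that some set of at most $\sigma n$ vertices induces minimum degree at least $2u$. A maximum cut of this set yields disjoint sets $A,B$ of equal size $b\in[1,\sigma n]$, such that each vertex of $B$ has at least $u$ neighbors in $A$.

Fix $A$ and $B$, and condition on typical vectors for $A$. By Markov's inequality, each vertex of $B$ has this property, independently, with probability at most
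$$\binom bs(2p)^s\Big/\binom us\le\Big(\frac{2ebp}u\Big)^s\le\Big(\frac b{e\sigma n}\Big)^s.$$
The union bound over $A$ and $B$ is at most
$$\sum_{1\le b\le\sigma n}\Big[\Big(\frac{en}b\Big)^2\Big(\frac b{e\sigma n}\Big)^s\Big]^b\le\sum_{b\ge1}\big(\sigma^{-2}e^{2-s}\big)^b=o(1).$$
So w.h.p. every set of at most $\sigma n$ vertices is $(2u-1)$-degenerate, and hence $2u$-colorable. ∎

### 5.4 Proof of Theorem 1.1

Fix $\epsilon\in(0,1)$.

**Step 1: No larger independent sets.** For $k=\lceil(2+\epsilon)\ell/\lambda\rceil$, Lemma 5.2 gives
$$\binom nkP_k\le\Big(\frac{en}k\,e^{\delta-\lambda(k-1)/2}\Big)^k=\big(O(\Delta^{-\epsilon/2})\big)^k=o(1).$$
Thus w.h.p. $\alpha<(2+\epsilon)\ell/\lambda$.

**Step 2: The planting law.** From now on let $k=\lfloor(2-\epsilon)\ell/\lambda\rfloor$, and let $\nu$ be $\mu^k$ conditioned on being edge-free. Then $Q_j=P(H_j)/P_k^2$, where $H_j$ consists of two $k$-cliques sharing $j$ vertices.

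For $j<k$, let $H'$ consist of two $(k-1)$-cliques sharing $j$ vertices. We obtain $H_{j+1}$ from $H'$ by adding one vertex of degree $2k-2-j$. We obtain $H_j$ from $H'$ by adding two vertices of degree $k-1$. By Lemma 5.2, $Q_{j+1}/Q_j\le e^{\lambda j+3\delta}$. Therefore
$$Q_j\le\exp\Big(3\delta j+\lambda\binom j2\Big).$$

**Step 3: Summing over overlaps.** Put $\eta=\ell^{-1.2}$ and $\gamma=\ell^{-2.5}$. Then $\delta=O(\gamma)$ and $\gamma=o(\eta^2)$. For $m\ge\eta n$ we have $k/m\le\ell^3/\Delta$; in particular $k\le\eta n$.

If $\lambda(j-1)\le\gamma$, then $Q_j\le e^{(3\delta+\gamma)j}$. By (3), $\mathbb E(1+z)^U\le e^{z\theta}$ for $z\ge0$. So these values of $j$ contribute at most $e^{O(\gamma\theta)}$ to $\mathbb E\,Q_U$.

Every other $j$ satisfies $j\ge2$ and $\gamma/\lambda\le j\le k$. By (3) and $j!\ge(j/e)^{j-1}$,
$$\mathbb P[U=j]\,Q_j\le2\theta\Big(\frac{3\theta e^{\lambda j/2}}j\Big)^{j-1}.$$
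The expression in parentheses is convex in $j$. It is $O(\ell^7/\Delta)$ at $j=\gamma/\lambda$ and $O(\ell^3\Delta^{-\epsilon/2})$ at $j=k$. So these values of $j$ contribute $O(\theta\Delta^{-\epsilon/3})$ in total. Altogether,
$$\log\mathbb E\,Q_U=O(\gamma\theta)\le\eta^2\theta.$$

**Step 4: Completing the coloring.** By Proposition 4.1 and Markov's inequality, w.h.p. at most $n/k$ independent sets cover all but $n\ell^{-1.1}$ vertices. By Lemma 5.3 the rest need $O(\Delta\ell^{-1.1})=o(n/k)$ colors. Hence
$$\frac{n\lambda}{(2+\epsilon)\ell}\le\frac n\alpha\le\chi\le(1+o(1))\frac{n\lambda}{(2-\epsilon)\ell}.$$
As $\epsilon$ was arbitrary, the theorem follows. ∎

## 6 Constant Density

Now $p$ is fixed and $d\to\infty$, so that $t_d:=\tau\sqrt d\to t$. Recall that $N=\binom k2$.

### 6.1 The Probability of an Independent Set

**Proposition 6.1.** *Suppose that $\log d\ll k\ll d$ and $k/\sqrt d\to c\in[0,\infty]$. Then*
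$$\liminf\Big(-\frac1N\log P_k\Big)\ge\Psi(c).$$

*Proof.* We may assume that $P_k>0$. Write $d'=d-k-1$.

**Step 1: Equalizing the row sums.** Let $T$ consist of the $k$ pairs $\{2,3\}$ and $\{1,i\}$, $2\le i\le k$. These form a spanning graph with a single, odd cycle. So the linear map $w\mapsto(w_{T^c},W\mathbf 1)$ is invertible, with determinant $\pm2$. Define
$$F(b)=\int_{W\mathbf 1=b}f_k(w)\,\mathbf 1[w_{ij}<t_d\text{ for all }i<j]\,dw_{T^c}.$$
Then $P_k=\frac12\int F$.

The integrand is log-concave, so $F$ is log-concave by Fact 2.4. On each slice, $dw_{T^c}$ is the same multiple of Euclidean volume, so $F$ is symmetric in the coordinates of $b$. Replacing all coordinates of $b$ by their average therefore cannot decrease $F$.

The support of $F$ has volume at most $(2k\sqrt d)^k=e^{o(N)}$. Consequently there is $a=a_n$ such that
$$P_k\le e^{o(N)}F\big(a(k-1)\mathbf 1\big).\tag{4}$$
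Put $c'=(k-1)/\sqrt d$. Since the slice in (4) has positive mass, $-1/c'<a<t_d$.

**Step 2: Factoring the determinant.** On this slice write $W=a(\mathbf 1\mathbf 1^\top-\mathrm{Id})+Y$. The matrix $Y$ has zero diagonal and zero row sums. Its entries satisfy $y_{ij}<h$, where $h=t_d-a>0$.

Let $\sigma=1-a/\sqrt d=1+o(1)$ and $B=Y/(\sigma\sqrt d)$. Splitting off the eigenvector $\mathbf 1$ and using $\sigma^{k-1}\le e^{-c'a}$ gives
$$\det(\mathrm{Id}+W/\sqrt d)=(1+c'a)\,\sigma^{k-1}\det(\mathrm{Id}+B)\le e^{-c'^2J_{c'}(a)}\det(\mathrm{Id}+B).$$
Let $M(r)$ be the integral of $\det(\mathrm{Id}+B)^{d'/2}\,dy_{T^c}$ over the set
$$\{Y\mathbf 1=0,\quad y_{ij}<h\text{ for all }i<j,\quad \mathrm{Id}+B\succ0,\quad \|B\|\le r\}.$$
The eigenvalues of $B$ exceed $-1$ and sum to zero, so the last constraint is vacuous for $r=k$. Since $d'c'^2/2=(1-o(1))N$, (2) and (4) give
$$P_k\le e^{o(N)}(2\pi)^{-N/2}\,e^{-(1-o(1))NJ_{c'}(a)}\,M(k).\tag{5}$$

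**Step 3: Removing large eigenvalues.** Fix $\epsilon\in(0,0.1)$, and normalize the measure defining $M(2\epsilon)$ to a probability measure. Its support is convex. On that support, the Hessian of $-\frac{d'}2\log\det(\mathrm{Id}+B)$ in the variable $y\in\mathbb R^N$ is at least
$$\frac{d'}{\sigma^2d(1+2\epsilon)^2}\,\mathrm{Id}\succeq\frac12\,\mathrm{Id}.$$
The mean of $Y$ is invariant under vertex permutations and has zero row sums, so it is zero. By parts 2 and 3 of Fact 2.4, $\|Y\|=O(\sqrt k)$ with probability at least $0.9$. Since $k\ll d$, this implies $\|B\|\le\epsilon$. Thus $M(2\epsilon)\le2M(\epsilon)$.

The domain defining $M(r)$ is jointly convex in $(y,r)$, so $M$ is log-concave. Therefore
$$M(k)\le2^{k/\epsilon}M(\epsilon)=e^{o(N)}M(\epsilon).\tag{6}$$

**Step 4: A Gaussian bound.** For $|z|\le\epsilon$ we have $\log(1+z)\le z-\frac{z^2}{2(1+\epsilon)}$. Also $\operatorname{tr}B=0$ and $\operatorname{tr}B^2=2|y|^2/(\sigma^2d)$. So with $v=1+\epsilon$, the integrand of $M(\epsilon)$ is at most $e^{-|y|^2/(2v^2)}$.

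Fix $s\ge0$. Because $\sum_{i<j}y_{ij}=0$, this bound equals
$$\prod_{i<j}\exp\Big(-\frac{y_{ij}^2}{2v^2}+\frac{sy_{ij}}v\Big).$$
Bound the $k$ factors indexed by $T$ by $e^{s^2/2}$, and integrate each of the others over $(-\infty,h)$. Since $\Phi(-s)\le\Phi(h/v-s)\le\Phi(h-s)$,
$$M(\epsilon)\le e^{O(k)}\big(v\sqrt{2\pi}\,e^{s^2/2}\,\Phi(h-s)\big)^N.$$
Combining this with (5) and (6),
$$-\frac1N\log P_k\ge(1-o(1))J_{c'}(a_n)-\frac{s^2}2-\log\Phi(t_d-a_n-s)-\epsilon-o(1).$$

**Step 5: Taking limits.** Pass to a subsequence that realizes the lower limit and on which $a_n\to a\in[-\infty,t]$. If $a=-\infty$, then $J_{c'}(a_n)\ge a_n^2/2\to\infty$ and we are done. Otherwise $\liminf J_{c'}(a_n)\ge J_c(a)$. For $c=\infty$ this holds because $a_n>-1/c'$ forces $a\ge0$.

The sequence $a_n$ does not depend on $s$ or $\epsilon$. Taking the supremum over $s$ and letting $\epsilon\to0$ gives the lower bound $J_c(a)+I(t-a)\ge\Psi(c)$. ∎

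### 6.2 A Matching Planting Law

**Proposition 6.2.** *Suppose that $1\ll k\ll d$, $k/\sqrt d\to c\in[0,\infty]$ and $\Psi(c)<\infty$. For every fixed $\epsilon>0$ there is a planting law with*
$$\log g_j\le\tfrac12(j-1)\,k\,(\Psi(c)+\epsilon)\qquad(1\le j\le k).$$

*Proof.* **Step 1: Construction.** Let $a\le0$ attain $\Psi(c)$; if $c=\infty$, then $a=0$. Take $\varpi$ from Lemma 2.5 with $h=t-a$ and error $\epsilon/2$. Let $\varphi$ be the standard Gaussian density and put $\psi=\log(\varpi/\varphi)$. Then $\mathbb E_\varpi\psi\le I(t-a)+\epsilon/2$.

Draw $y_{ij}$, $i<j$, independently from $\varpi$. Let $Y$ and $\Xi$ be the symmetric zero-diagonal matrices with entries $y_{ij}$ and $\psi(y_{ij})-\mathbb E_\varpi\psi$. Their entries are bounded and centered. By Hoeffding's inequality and Fact 2.4, both have norm $O(\sqrt k)$ with probability at least $1/2$. Condition on this permutation-invariant event.

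Put $\rho=a/\sqrt d$ and
$$\bar R=(1-\rho)\mathrm{Id}+\rho\mathbf 1\mathbf 1^\top,\qquad R=\bar R+Y/\sqrt d.$$
Since $J_c(a)<\infty$, we have $1+(k-1)\rho\ge\kappa$ for a constant $\kappa>0$. So $\bar R\succeq\kappa\,\mathrm{Id}$, and $R$ is positive definite because $k\ll d$. The off-diagonal entries of $R$ are below $\tau$ because $t_d\to t$. Let $\nu$ be the law of a tuple with Gram matrix $R$, after a uniformly random orthogonal transformation. Then $g_1=1$.

**Step 2: Marginal densities.** Let $j\ge2$, and let all the matrices now denote their leading $j\times j$ blocks. The norm bounds still hold, and $g_j\le2\prod\varpi(y_{ii'})/f_j(w)$. Use (2), the bound $\det R\le1$, and $|\mathbf 1^\top\Xi\mathbf 1|=O(j\sqrt k)$. On the support of $g_j$ this gives
$$\log g_j\le\binom j2\mathbb E_\varpi\psi-\frac{|y|^2}2-\frac d2\log\det R+o(jk).\tag{7}$$
All error terms here and below are uniform in $j$.

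**Step 3: The determinant.** Let $E=\bar R^{-1/2}Y\bar R^{-1/2}/\sqrt d$. Since $\|E\|=o(1)$,
$$-\log\det R\le-\log\det\bar R-\operatorname{tr}E+\tfrac{1+o(1)}2\operatorname{tr}E^2.$$
We bound the three terms in turn.

First, $\det\bar R=(1+(j-1)\rho)(1-\rho)^{j-1}$. As $J_c(a)$ is nondecreasing in $c$ for $a\le0$,
$$-\frac d2\log\det\bar R\le\frac{(j-1)^2}2J_{(j-1)/\sqrt d}(a)+O(j)\le\binom j2J_c(a)+o(jk).$$

Second, $\bar R^{-1}=(1-\rho)^{-1}\mathrm{Id}+\beta\mathbf 1\mathbf 1^\top$ with $\beta=O(d^{-1/2})$, and $\operatorname{tr}Y=0$. So
$$d\,|\operatorname{tr}E|=O(|\mathbf 1^\top Y\mathbf 1|)=O(j\sqrt k).$$

Third, $\bar R^{-1}$ has one eigenvalue at most $1/\kappa$, and the others are at most $1$. Since $\|Y\|=O(\min(j,\sqrt k))$,
$$d\operatorname{tr}E^2\le\|\bar R^{-1}Y\|_F^2\le\|Y\|_F^2+\kappa^{-2}\|Y\|^2=2|y|^2+O(j\sqrt k).$$

Substitute these into (7), recalling that $|y|^2=O(j^2)$. The terms $|y|^2/2$ cancel, leaving
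$$\log g_j\le\binom j2\big(\Psi(c)+\epsilon/2\big)+o(jk).$$
This implies the proposition. ∎

### 6.3 Nonpositive Thresholds

When the Gram matrix leaves very little room, a simpler law is enough.

**Proposition 6.3.** *Let $p\ge1/2$ and fix $\epsilon\in(0,1)$. Suppose that $2\le k\le(1-\epsilon)d$ and $k|\tau|\le1-\epsilon$. Then there is a planting law with*
$$\log g_j\le\binom j2\Big(\log\frac k{\sqrt d}+O_\epsilon\Big(1+\frac d{k^2}\Big)\Big)\qquad(1\le j\le k).$$

*Proof.* Choose the off-diagonal entries of the Gram matrix independently and uniformly from $(\tau-\frac\epsilon{2k},\tau)$. Each has absolute value at most $(1-\epsilon/2)/k$. So every principal $j\times j$ block $R$ satisfies $\|R-\mathrm{Id}\|\le1-\epsilon/2$ and is positive definite. Realize the Gram matrix by vectors in a uniformly random position.

Since $\operatorname{tr}(R-\mathrm{Id})=0$,
$$-\log\det R=O_\epsilon\big(\|R-\mathrm{Id}\|_F^2\big)=O_\epsilon\Big(\binom j2k^{-2}\Big).$$
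Each coordinate of $w$ has density $2k/(\epsilon\sqrt d)$. Dividing by $f_j$ and using (2) gives the bound. ∎

### 6.4 Proof of Theorem 1.2

For those $n$ with $d\ge\log^{10}n$, the claim follows from Theorem 1.1, since $\Psi(0)=\log\frac1{1-p}$. So assume $d<\log^{10}n$, and fix $\epsilon\in(0,1)$.

In each case we show that $\alpha\le(1+\epsilon+o(1))k_*$ w.h.p., and that Corollary 4.2 applies with $k=(1-\epsilon+o(1))k_*$. Together with $\chi\ge n/\alpha$, this proves the theorem.

**Cases (a) and (b).** In case (b) put $c=\infty$. In both cases $k_*=2\log n/\Psi(c)$, $\log d\ll k_*\ll d$, and $k_*/\sqrt d\to c$.

For $k=\lceil(1+\epsilon)k_*\rceil$, Proposition 6.1 and the monotonicity of $\Psi$ give
$$\log(n^kP_k)\le k\log n-(1-o(1))\tfrac12k^2\Psi(c)\to-\infty.$$
So $\alpha<k$ w.h.p. For $k=\lfloor(1-\epsilon)k_*\rfloor$, apply Proposition 6.2 with a sufficiently small error. By monotonicity of $\Psi$ it gives $g_j\le n^{(1-\epsilon/2)(j-1)}$, as required.

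**Case (c).** Here $\tau=0$. Let $z=(\log n)/\sqrt d\to\infty$ and $k_1=2\log n/\log z$, so that $k_*=\min(d,k_1)$. If $k=\Theta(k_1)$, then $\log(k/\sqrt d)=(1+o(1))\log z$.

At most $d+1$ vectors in $\mathbb R^d$ can have pairwise negative inner products, so $\alpha\le d+1$. An edge-free $k$-tuple has all $w_{ij}<0$. It also has $\sum_{i<j}|w_{ij}|\le k\sqrt d/2$, because $|\sum_iV_i|^2\ge0$. For $k<d$ we have $f_k\le1$, so $P_k$ is at most the volume of this simplex:
$$P_k\le\frac{(k\sqrt d/2)^N}{N!}\le\Big(\frac{e\sqrt d}{k-1}\Big)^N.$$
Take $k=\lceil(1+\epsilon)k_1\rceil$. If $k<d$, this bound gives $n^kP_k=o(1)$. If $k\ge d$, then $\alpha\le k+1$ deterministically. Thus w.h.p. $\alpha\le\min(d,k)+1$.

Now take $k=\lfloor(1-\epsilon)k_*\rfloor$. Then $k\gg\sqrt d$, and Proposition 6.3 gives
$$\log g_j\le(j-1)\,\frac k2\,(1+o(1))\log z\le(1-\epsilon/2)(j-1)\log n.$$

**Case (d).** Here $\tau<0$ and $1/|\tau|=(1+o(1))k_*$. An edge-free $k$-tuple satisfies $0\le|\sum_iV_i|^2\le k-k(k-1)|\tau|$. So $\alpha\le1+1/|\tau|$.

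For $k=\lfloor(1-\epsilon)/|\tau|\rfloor$ we have $k=\Theta(\sqrt d)\ll\log n$. Proposition 6.3 then gives $\log g_j\le O((j-1)k)\le\frac12(j-1)\log n$. ∎

## 7 Discussion and Open Problems

### 7.1 Positive Thresholds in Logarithmic Dimension

For $p<1/2$, independent sets are spherical codes with inner products below roughly $t/\sqrt d$. When $d=O(\log n)$, their size is comparable to $d$ or larger. The Gram matrix then need not be close to a rank-one perturbation of the identity, and Sections 6.1 and 6.2 do not apply.

**Problem 1.** Determine $\chi(\mathsf{RGG}(n,d,p))$ asymptotically for fixed $p<1/2$ and $d=\Theta(\log n)$.

### 7.2 The Critical Dimension for Sparse Graphs

Corollary 1.3 locates the critical dimension for fixed $p$. For $p\to0$, Theorem 1.1 only bounds it from above.

**Problem 2.** For $p\to0$ and $np\to\infty$, find the smallest dimension in which (1) holds for $\mathsf{RGG}(n,d,p)$.

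### 7.3 Algorithms

Our colorings come from a transportation inequality, which does not provide an efficient algorithm. In case (d) the color classes have size $o(\log n)$ and are limited by geometry alone.

**Problem 3.** In which regimes of Theorem 1.2 can a coloring with $(1+o(1))\chi$ colors be found in polynomial time?

## Appendix A. Proof of Lemma 2.5

**Part 1.** Let $Z$ be a standard Gaussian. The function maximized in the definition of $I(h)$ is
$$s\mapsto-\log\mathbb E\big[e^{sZ}\mathbf 1_{Z<h}\big].$$
If $h\le0$, it tends to infinity with $s$.

Suppose $h>0$. The function is strictly concave. Its derivative is minus the mean of the law $\varpi_s$ with density proportional to $e^{sz}\varphi(z)\mathbf 1_{z<h}$. This mean is negative at $s=0$ and increases to $h$. So the maximum is attained at the unique $s>0$ for which $\varpi_s$ has mean zero, and its value there is $D(\varpi_s\|\mathcal N(0,1))$.

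Now restrict the tilted laws to $[-L,h-1/L]$ and again choose the tilt that gives mean zero. As $L\to\infty$, dominated convergence shows that this tilt and the relative entropy converge to their unrestricted values. A large $L$ gives the required $\varpi$.

**Part 2.** For $a\le0$ and $c<\infty$,
$$J_c(a)=\sum_{i\ge2}\frac{c^{i-2}|a|^i}i.$$
This is jointly continuous with values in $[0,\infty]$, and it is nondecreasing in $c$. It is at least $a^2/2$, with strict inequality when $c>0$ and $a<0$.

The function $I$ is lower semicontinuous and nonnegative. So the infimum defining $\Psi$ is attained, and $\Psi$ is nondecreasing and lower semicontinuous. As an infimum of continuous functions of $c$, it is also upper semicontinuous. For $c=\infty$ the infimum is attained at $a=0$, and this choice also shows that $\Psi(c)\le\Psi(\infty)$ for all $c$.

Finally, taking $s=-a$ in the definition of $I$ gives
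$$I(t-a)+\frac{a^2}2\ge-\log\Phi(t)=\log\frac1{1-p}.$$
By Part 1, equality holds exactly when $Z-a$ conditioned on $Z<t$ has mean zero. This happens only for $a=\mathbb E[Z\mid Z<t]$, which is negative. Hence $\Psi(0)=\log\frac1{1-p}$, and $\Psi(c)>\Psi(0)$ for every $c>0$. ∎
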